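\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Sq}{Sq}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\MU{\mathit{MU}}
\def\BU{\mathit{BU}}
\def\cC{\mathcal C}
\def\cV{\mathcal V}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\ge{\geqslant}
\def\le{\leqslant}

\begin{document}

\title[Complex vector fields within a bordism class]{Complex vector fields within a bordism class and torsion obstructions}
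\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a complex bordism class of dimension $2d$ contains an almost complex manifold with $r$ independent complex vector fields, then its Chern numbers involving $c_{d-r+1},\ldots,c_d$ vanish. Nguyen proved the converse for a multiple of the class, which leaves a torsion obstruction. We show that the converse is false for the class itself. It fails whenever $r\ge6$, $r\equiv2\pmod 4$ and $d-r$ is positive and even, and the number of independent obstructions is unbounded. We also solve the problem completely for $r\le7$, where the only additional condition is one congruence modulo~$16$ for $r=6$ and even~$d$. For an odd prime~$p$, we extend the range in which the obstruction has no $p$-torsion from $r<p^2-p$ to $r\le(p-1)(p^2-p-1)$.
\end{abstract}

\maketitle

\section*{Introduction}

An \emph{almost complex manifold} is a smooth manifold $M$ together with a complex structure in its tangent bundle~$\cT M$. A closed almost complex manifold of real dimension $2d$ has a class in the \emph{complex bordism group} $\MU_{2d}$. By the theorem of Milnor and Novikov, this group is torsion-free and its elements are determined by their Chern numbers. We say that $M$ has $r$ \emph{complex vector fields} if $\cT M$ has $r$ sections which are linearly independent over $\C$ at every point. In this case $\cT M\cong\xi\oplus\underline{\C}^r$ for a complex bundle $\xi$ of rank $d-r$, and so $c_i(M)=0$ for $i>d-r$.

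For $1\le r\le d$, let $\cV(d,r)\subset\MU_{2d}$ be the set of classes which contain a manifold with $r$ complex vector fields. Let $\cC(d,r)\subset\MU_{2d}$ be the set of classes for which every Chern number with a factor $c_i$, $i>d-r$, is zero. Both are subgroups, and $\cV(d,r)\subset\cC(d,r)$. The vector field problem in complex bordism asks whether the two subgroups coincide, that is, whether the \emph{obstruction group}
\[
  \cO(d,r)=\cC(d,r)/\cV(d,r)
\]
is zero.

The model for this problem comes from unoriented bordism. If $2r<n$, then an $n$-dimensional unoriented class contains a manifold with $r$ independent real vector fields if and only if its Stiefel--Whitney numbers involving $w_{n-r+1},\ldots,w_n$ vanish. This goes back to Stong~\cite{ston73}. B\"okstedt, Dupont and Svane~\cite{b-d-s15} studied vector fields up to bordism by means of the Madsen--Tillmann spectra, and Nguyen~\cite{nguy23,nguy24} carried their approach over to almost complex manifolds. He proved that a nonzero multiple of every class in $\cC(d,r)$ lies in $\cV(d,r)$, so that $\cO(d,r)$ is finite. He also showed that there is no $p$-torsion obstruction when $p$ is an odd prime and $r<p^2-p$, and made calculations for small~$r$. To our knowledge, it has remained open whether a torsion obstruction ever occurs. We prove that it does, and find the least number of vector fields for which this happens.

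In Section~\ref{mtsect} we express the obstruction group through the Madsen--Tillmann spectra, following~\cite{b-d-s15,nguy23}. If $\cT M\cong\xi\oplus\underline{\C}^r$, then the zero set of a generic section of $\xi$ is a framed manifold. We establish the properties of this operation and of the associated boundary operations which are needed later.

In Section~\ref{nonzerosect} we show that $\cO(d,r)\ne0$ if $r\ge6$, $r\equiv2\pmod4$ and $d-r$ is positive and even. Moreover, the number of generators of this group tends to infinity together with $\min(r,d-r)$, see Theorem~\ref{nonzero}. These examples include pairs with $2r<d$, so the complex analogue of the unoriented theorem is false. Example~\ref{ex16} lists the Chern numbers of a counterexample of dimension~$16$. The obstructions come from the additional factor $2$ in the Riemann--Roch theorem for real bundles in dimensions $8n+4$. This factor was found by Atiyah and Hirzebruch~\cite{at-hi59}, and a factor of the same kind appears in the work of Conner and Floyd~\cite{co-fl66} on $SU$-manifolds. Our bordism classes are built from integer-valued polynomials and Bernoulli polynomials, in the spirit of Baker, Clarke, Ray and Schwartz~\cite{b-c-r-s89} and Miller~\cite{mill82}.

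In Section~\ref{vansect} we prove two results in the opposite direction. For an odd prime~$p$, the group $\cO(d,r)$ has no $p$-torsion if $r\le(p-1)(p^2-p-1)$ (Theorem~\ref{odd}). For $r\le7$ and all $d$, the group $\cO(d,r)$ is zero, except that $\cO(d,6)\cong\Z/2$ for even $d\ge8$ (Theorem~\ref{seven}). In the exceptional case the subgroup $\cV(d,6)$ is specified by an explicit congruence modulo~$16$. For the lowest values of $r$ this overlaps with the calculations in~\cite{nguy23,nguy24}, which our proof does not use.

We do not determine the groups $\cO(d,r)$ for $r\ge8$. In particular, we do not know whether they can contain elements of order greater than~$2$.

\section{Complex vector fields and Madsen--Tillmann spectra}\label{mtsect}

We write $\pi_j^s$ for the stable homotopy groups of spheres, and $\eta\in\pi_1^s$, $\nu\in\pi_3^s$ for the Hopf elements. A pointed space is identified with its suspension spectrum, and all framings are stable. It is convenient to set $\cV(d,0)=\cC(d,0)=\MU_{2d}$.

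\subsection{The obstruction group}

Let $\xi_k$ be the universal bundle over $\BU(k)$, and let $T_k$ be the Thom spectrum of the virtual bundle $\underline{\C}^k-\xi_k$. This is the Madsen--Tillmann spectrum $\mathit{MTU}(k)$, suspended so that its Thom class $U$ has degree zero. An element of $\pi_n(T_k)$ is the bordism class of a closed $n$-manifold $M$ with a complex bundle $\xi$ of rank $k$ and a stable isomorphism between $\cT M$ and~$\xi$. The spectrum $T_0$ is the sphere spectrum, and the colimit of $T_0\to T_1\to\cdots$ is~$\MU$. The cofibre of $T_k\to\MU$ has cells of dimension at least $2k+2$, so $\pi_{2d}(T_d)=\MU_{2d}$.

A statement of the following kind is the starting point of~\cite{nguy23}. We include a proof for completeness.

\begin{proposition}\label{destab}
The set $\cV(d,r)$ is the image of $\pi_{2d}(T_{d-r})\to\MU_{2d}$.
\end{proposition}

\begin{proof}
For $r=0$ there is nothing to prove. Let $r\ge1$. Clearly, $\cV(d,r)$ is contained in the image. If $r=d$, then the image is zero, and the zero class contains a complex torus. We may therefore assume that $d>r$, so $d\ge2$.

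Take an element $[M,\xi]\in\pi_{2d}(T_{d-r})$. Forming connected sums, we make $M$ connected. Its Euler characteristic is even, because $w_{2d}(M)=w_{2d}(\xi)=0$. The manifolds $S^1\times S^{2d-1}$ and $S^2\times S^{2d-2}$ with bounding framings and trivial bundles represent zero, and connected sum with them changes $\chi(M)$ by $-2$ and $2$, respectively. So we can arrange that $\chi(M)=0$.

The oriented bundles $\cT M$ and $\xi\oplus\underline{\C}^r$ give two lifts of the same map $M\to BSO$ to $BSO(2d)$. The fibre $SO/SO(2d)$ is $(2d-1)$-connected and has $\pi_{2d}=\Z$. Hence the only obstruction to a homotopy between the lifts is an integer, and twice this integer is the difference of the Euler numbers. Both Euler numbers are zero. Thus the given stable isomorphism is homotopic to one induced by an isomorphism $\cT M\cong\xi\oplus\underline{\C}^r$.
\end{proof}

The group $H^*(T_k)=\Z[c_1,\ldots,c_k]\,U$ is obtained from $H^*(\MU)$ by setting $c_i=0$ for $i>k$, where the $c_i$ correspond to the tangent Chern classes. Therefore, $\pi_{2d}(T_k)\otimes\Q$ maps isomorphically onto $\cC(d,d-k)\otimes\Q$. This gives Nguyen's theorem that $\cO(d,r)$ is finite. It also shows that
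\begin{equation}\label{kernel}
  \ker\bigl(\pi_n(T_k)\to\MU_n\bigr)=\Tors\pi_n(T_k).
\end{equation}

\subsection{Zero sets and boundary operations}

Let $A^m_j=\pi_j^s(\BU(m)_+)$ be the bordism group of framed $j$-manifolds with a complex bundle of rank~$m$. By Snaith's theorem~\cite{snai79} (see also~\cite{mi-pr89}), the inclusion $\BU(m-1)_+\to\BU(m)_+$ splits stably. Its cofibre is the Thom space $\MU(m)$ of~$\xi_m$. We therefore have
\begin{equation}\label{snaith}
  \pi_j^s=A^0_j\subset A^1_j\subset A^2_j\subset\cdots,\qquad
  A^m_j\cong A^{m-1}_j\oplus\pi_j^s(\MU(m)),
\end{equation}
where the inclusions are given by adding trivial line bundles.

\begin{construction}[operations $e$, $\delta$ and $D_m$]
The sphere bundle of $\xi_m$ is homotopy equivalent to $\BU(m-1)$. As in~\cite[\S3]{g-m-t-w09}, this gives a cofibre sequence
\[
  T_{m-1}\longrightarrow T_m\stackrel e\longrightarrow\Sigma^{2m}\BU(m)_+
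  \stackrel\delta\longrightarrow\Sigma T_{m-1},
\]
in which $e^*(a)=a\,c_mU$ for $a\in H^*(\BU(m))$. For $m=0$ we let $e$ be the identity.

The homomorphism $e\colon\pi_{2m+j}(T_m)\to A^m_j$ takes $[M,\xi]$ to $[Z,\xi|_Z]$, where $Z$ is the zero set of a transverse section of~$\xi$. The normal bundle of $Z$ in $M$ is $\xi|_Z$, and cancelling it gives the framing of~$Z$. The homomorphism $\delta\colon A^m_j\to\pi_{2m+j-1}(T_{m-1})$ takes $[Z,\xi]$ to the sphere bundle $S(\xi)$, equipped with the bundle whose fibre at a unit vector $v$ is the Hermitian complement~$v^\perp$. We put
\[
  D_m=e\,\delta\colon A^m_j\to A^{m-1}_{j+1},
\]
and denote by $\rho_m\colon A^m_j\to\pi^s_{j+1}$ the composite of $D_m$ with the map forgetting the bundle. Both $D_m$ and $\rho_m$ vanish on the image of~$e$. They commute up to sign with multiplication by elements of~$\pi_*^s$.
\end{construction}

\begin{definition}
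Define subgroups $J^m_j\subset I^m_j$ of $A^m_j$ by
\[
  I^m_j=\Tors e\bigl(\pi_{2m+j}(T_m)\bigr),\qquad
  J^m_j=e\bigl(\Tors\pi_{2m+j}(T_m)\bigr).
\]
\end{definition}

\begin{proposition}\label{step}
Let $1\le r\le d$ and $m=d-r+1$. If $\cC(d,r)\subset\cV(d,r-1)$, then
\[
  \cO(d,r)\cong I^m_{2r-2}/J^m_{2r-2}.
\]
\end{proposition}

\begin{proof}
Let $P\subset\pi_{2d}(T_m)$ be the preimage of $\cC(d,r)$. By assumption, $P$ maps onto $\cC(d,r)$. An element $x\in\pi_{2d}(T_m)$ lies in $P$ if and only if its Chern numbers with a factor $c_m$ vanish. These are the characteristic numbers of $e(x)$, so they vanish exactly when $e(x)$ has finite order. Hence $e$ induces an isomorphism $P/\ker e\cong I^m_{2r-2}$. Now $\ker e$ is the image of $\pi_{2d}(T_{m-1})$. By Proposition~\ref{destab} and~\eqref{kernel}, the preimage of $\cV(d,r)$ is $\ker e+\Tors\pi_{2d}(T_m)$, and $e$ takes this subgroup onto $J^m_{2r-2}$.
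\end{proof}

\begin{lemma}\label{inJ}
We have $3J^m_j\subset J^{m+2}_j$ and $D_m(A^m_j)\subset J^{m-1}_{j+1}$.
\end{lemma}

\begin{proof}
The pair $(\C P^2,\cT\C P^2)$ defines an element of $\pi_4(T_2)$. There is a holomorphic vector field on $\C P^2$ with three nondegenerate zeros, so $e(x\times[\C P^2])=3e(x)$ for any $x\in\pi_*(T_m)$. This gives the first inclusion. The image of $\delta$ maps to zero in $\MU_*$, so it consists of torsion elements by~\eqref{kernel}. This gives the second.
\end{proof}

\begin{lemma}\label{shift}
For $y\in A^{m-1}_j$ we have $D_{m+1}(y)=D_m(y)+\eta y$ in $A^m_{j+1}$.
\end{lemma}

\begin{proof}
Let $y=[Z,\zeta]$, where $\zeta$ has rank $m-1$. Write the points of $S(\zeta\oplus\underline{\C})$ as $v=(w,z)$ with $w\in\zeta$ and $z\in\C$. The orthogonal projection of the vector $(0,1)$ to $v^\perp$ defines a section
\[
  v\mapsto(0,1)-\overline zv=(-\overline zw,\,1-|z|^2).
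\]
Its zero set is $\{w=0\}=Z\times S^1$. Along this set both the normal bundle and the bundle $v^\perp$ are equal to $\zeta$, and the derivative of the section is multiplication by~$-\overline z$. Hence $D_m(y)=[Z\times S^1,\zeta]$, where the product of the framing of $Z$ and the invariant framing of $S^1$ is twisted by the automorphism $-\overline z$ of~$\zeta$.

To calculate $D_{m+1}(y)$ we replace $\zeta$ by $\zeta\oplus\underline{\C}$. This adds a twist by the map $-\overline z\colon Z\times S^1\to U(1)\subset SO$. The twist multiplies the framed fundamental class by the unit $1+\eta t$ in stable cohomotopy, where $t$ is the class of the projection to~$S^1$. The class $t$ is dual to $Z\times\{-1\}$ with its original framing. So the bordism class changes by $\eta[Z,\zeta]$.
\end{proof}

Let $b\in A^1_2$ be the class given by the inclusion $S^2=\C P^1\subset\BU(1)$.

\begin{lemma}\label{rho}
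For any $m\ge1$ we have $\rho_m(1)=m\eta$, and $\rho_m(b)$ is an odd multiple of~$\nu$.
\end{lemma}

\begin{proof}
The homomorphism $\rho_m$ is induced by the composite
\[
  \Sigma^{2m-1}\BU(m)_+\stackrel\delta\longrightarrow T_{m-1}\stackrel e\longrightarrow
  \Sigma^{2m-2}\BU(m-1)_+\longrightarrow S^{2m-2}.
\]
Let $X$ be its cofibre. There is a map $T_m\to X$ compatible with the projections to $\Sigma^{2m}\BU(m)_+$. It is injective in mod~$2$ cohomology and pulls the bottom class back to $c_{m-1}U$. If $t_1,\ldots,t_m$ are the Chern roots, then $\Sq U=\prod_i(1+t_i)^{-1}U$, and therefore
\[
  \Sq(c_{m-1}U)=\sum_{i=1}^m(1+t_i)^{-1}\prod_{j\ne i}t_j\cdot U
  =(c_{m-1}+mc_m+c_1c_m+\cdots)\,U.
\]
The classes $c_mU$ and $c_1c_mU$ come from $1,c_1\in H^*(\BU(m))$, which evaluate nontrivially on $1$ and $b$, respectively. It remains to recall that $\Sq^2$ detects $\eta$ and $\Sq^4$ detects the odd multiples of~$\nu$.
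\end{proof}

\section{Nonzero obstructions}\label{nonzerosect}

The aim of this section is the following result.

\begin{theorem}\label{nonzero}
Suppose that $r\equiv2\pmod4$ and $k=d-r$ is even. Let $N$ be the number of odd integers $j$ with $1\le j\le\min(k/2,\,r/6)$. Then $\cO(d,r)$ maps onto $(\Z/2)^N$. In particular, $\cV(d,r)\ne\cC(d,r)$ if $r\ge6$ and $k\ge2$.
\end{theorem}

We first define a multiplicative invariant which vanishes on $\cV(d,r)$, and then construct classes with $k=2$ on which it is nonzero.

\subsection{Congruences from real $K$-theory}

We have $K^0(\BU)=\Z[[\gamma^1,\gamma^2,\ldots]]$, where $\ch\gamma^j$ is the $j$th elementary symmetric function of the variables $e^{t_i}-1$. Complex conjugation is denoted by $E\mapsto\overline E$, and $\ch_r$ is the component of the Chern character in degree~$2r$. For $x\in\cC(d,r)$ and $E\in K^0(\BU)$, consider the rational Chern number
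\[
  \langle E,x\rangle_r=(c_{d-r}\ch_rE)[x].
\]
Note that $\langle\overline E,x\rangle_r=(-1)^r\langle E,x\rangle_r$.

\begin{proposition}\label{even}
The number $\langle E,x\rangle_r$ is an integer. If $x\in\cV(d,r)$ and $r\equiv2\pmod4$, then $\langle E\overline E,x\rangle_r$ is even.
\end{proposition}

\begin{proof}
Let $k=d-r$. The Chern numbers of $x$ can be calculated using only $k$ Chern roots, and then
\[
  \ch\overline{\gamma^k}\cdot\td=\prod_{i=1}^k(e^{-t_i}-1)\frac{t_i}{1-e^{-t_i}}=(-1)^kc_k.
\]
Hence $\langle E,x\rangle_r=(-1)^k\bigl(\ch(E\overline{\gamma^k})\td\bigr)[x]$, which is an integer by the Riemann--Roch theorem for stably complex manifolds.

Now let $x=[M]$ with $\cT M\cong\xi\oplus\underline{\C}^r$, and let $Z$ be the zero set of a transverse section of~$\xi$. It is a framed manifold of dimension $2r\equiv4\pmod8$, dual to $c_k(M)$. Since $\widehat A(Z)=1$, we get
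\[
  \langle E\overline E,x\rangle_r=\bigl(\ch(E\overline E|_Z)\,\widehat A(Z)\bigr)[Z].
\]
Write $E|_Z=E_0-E_1$ with vector bundles $E_0,E_1$. The bundles $E_0\overline E_0$, $E_1\overline E_1$ and $E_0\overline E_1\oplus E_1\overline E_0$ are complexifications of real bundles. On a spin manifold of dimension $8n+4$, the $\widehat A$-genus twisted by the complexification of a real bundle is even~\cite{at-hi59}. The second statement follows.
\end{proof}

For $x\in\cC(d,r)$, define the polynomial
\[
  \kappa_r(x)=\sum_{j\ge0}\bigl\langle\gamma^j\overline{\gamma^j},x\bigr\rangle_r\,z^j\in(\Z/2)[z],
\]
where $\gamma^0=1$. If $r\equiv2\pmod4$, then $\kappa_r$ induces a homomorphism $\cO(d,r)\to(\Z/2)[z]$ by Proposition~\ref{even}. Also, $\kappa_0[\C P^2]=1$, because $c_2[\C P^2]=3$.

\begin{lemma}\label{mult}
If $x\in\cC(d,r)$ and $x'\in\cC(d',r')$, then $xx'\in\cC(d+d',r+r')$ and
\[
  \kappa_{r+r'}(xx')=\kappa_r(x)\,\kappa_{r'}(x').
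\]
\end{lemma}

\begin{proof}
Let $k=d-r$ and $k'=d'-r'$. In calculating the Chern numbers of $xx'$ we may discard the classes $c_i$ with $i>k$ on the first factor, and those with $i>k'$ on the second. By the Whitney formula, $c_i$ of the product then becomes zero for $i>k+k'$, and $c_{k+k'}$ becomes $c_k\times c_{k'}$. This proves the first statement. Together with the Whitney formula for $\gamma^j$, it also gives
\[
  \bigl\langle\gamma^j\overline{\gamma^j},xx'\bigr\rangle_{r+r'}=\sum_{0\le i,l\le j}
  \bigl\langle\gamma^i\overline{\gamma^l},x\bigr\rangle_r\,
  \bigl\langle\gamma^{j-i}\overline{\gamma^{j-l}},x'\bigr\rangle_{r'}.
\]
The terms indexed by $(i,l)$ and $(l,i)$ are integers which agree up to sign. So only the terms with $i=l$ contribute modulo~$2$.
\end{proof}

\subsection{Bordism classes with two Chern classes}

We use the theorem of Hattori and Stong~\cite{hatt66,ston65}: a linear functional $\ell\colon H^{2d}(\BU;\Q)\to\Q$ is given by the Chern numbers of a class in $\MU_{2d}$ if and only if $\ell(\ch E\cdot\td)\in\Z$ for all $E\in\Z[\gamma^1,\gamma^2,\ldots]$. Here and below $\ell$ is extended by zero to the other degrees.

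Let $B_n(a)$ be the Bernoulli polynomials, defined by $\frac{te^{at}}{e^t-1}=\sum_nB_n(a)\frac{t^n}{n!}$, and let $B_n=B_n(0)$. Put
\[
  P_n(a)=\frac{B_{n+1}(a)}{n+1},\qquad\beta_n=P_n(0).
\]
Then $P_n(a)=\beta_n+\sum_{0\le v<a}v^n$ for integers $a\ge0$. We have $\beta_n=0$ for even $n>0$, and
\[
  \beta_0=-\tfrac12,\quad\beta_1=\tfrac1{12},\quad\beta_3=-\tfrac1{120},\quad
  \beta_5=\tfrac1{252},\quad\beta_7=-\tfrac1{240}.
\]

\begin{lemma}\label{ranktwo}
Let $f(a,a')=\sum_{i+j=r}f_{ij}\,a^i(a')^j$ be a symmetric form of even degree $r>0$ with rational coefficients. Let $c\in\Q$, and put
\[
  h(a)=c\,a^{r+1}+\sum_{i+j=r}f_{ij}\beta_j\,a^i.
\]
Assume that
\begin{itemize}
\item[(a)] $f(a,a')\in\Z$, $f(a,a)\in2\Z$ and $h(a)\in\Z$ for all integers $a,a'$;
\item[(b)] $\sum f_{ij}\beta_i\beta_j+2c\beta_{r+1}=0$.
\end{itemize}
Then there is a class $x\in\cC(r+2,r)$ with
$\bigl\langle\gamma^1\overline{\gamma^1},x\bigr\rangle_r=f(1,-1)-4f(1,0)$.
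\end{lemma}

\begin{proof}
Let $d=r+2$. Define a linear functional $\ell$ on the forms of degree $d$ in $t_1,t_2$ by the identity
\begin{equation}\label{ell}
  2\ell(e^{at_1+a't_2})=\sum_{i+j=r}f_{ij}\,\frac{a^{i+1}}{i+1}\,\frac{(a')^{j+1}}{j+1}
  +c\,\frac{a^d+(a')^d}d.
\end{equation}
It is symmetric in $t_1,t_2$. We regard it as a functional on $H^{2d}(\BU;\Q)$ by restricting to $\BU(2)$, with Chern roots $t_1,t_2$. It then vanishes on all multiples of $c_3,c_4,\ldots$ Consider the polynomial
\[
  g(a,a')=2\ell\Bigl(\frac{t_1e^{at_1}}{e^{t_1}-1}\cdot\frac{t_2e^{a't_2}}{e^{t_2}-1}\Bigr).
\]
On $\BU(2)$, the Chern character of a polynomial in the $\gamma^j$ is an integral combination of the series $e^{at_1+a't_2}+e^{a't_1+at_2}$ and $e^{at_1+at_2}$ with integers $a,a'\ge0$. The values of $\ell$ on the products of these series with $\td$ are $g(a+1,a'+1)$ and $\frac12g(a+1,a+1)$. We must check that they are integers.

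The polynomial $g$ is obtained from~\eqref{ell} by replacing $a^n$ with $B_n(a)$ and $(a')^n$ with $B_n(a')$. For integers $a,a'\ge0$ we obtain, using~(b),
\begin{align*}
  g(a,a')&=\sum f_{ij}P_i(a)P_j(a')+c\bigl(P_{r+1}(a)+P_{r+1}(a')\bigr)\\
  &=\sum_{0\le v<a}h(v)+\sum_{0\le v'<a'}h(v')+\sum_{0\le v<a}\;\sum_{0\le v'<a'}f(v,v').
\end{align*}
This is an integer by~(a). For $a=a'$ it is congruent to $\sum_vf(v,v)$ modulo~$2$, and so it is even. By the Hattori--Stong theorem, $\ell$ defines a class $x\in\cC(d,r)$.

Differentiating~\eqref{ell} in $a$ and $a'$, we get $2\ell(c_2\,e^{at_1+a't_2})=f(a,a')$. It remains to apply this to
\[
  \ch(\gamma^1\overline{\gamma^1})=6+(e^{t_1-t_2}+e^{t_2-t_1})
  -2(e^{t_1}+e^{t_2})-2(e^{-t_1}+e^{-t_2}).\qedhere
\]
\end{proof}

Let $v_2$ be the $2$-adic valuation, and let $\Z_{(2)}$ be the ring of rational numbers with odd denominator. By the von Staudt--Clausen theorem, $v_2(B_n)\ge-1$ for all~$n$, with equality for even $n>0$. We need the following classical refinement.

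\begin{lemma}\label{bern}
If $u\ge4$ is even, then $B_u-\frac12\in u\Z_{(2)}$.
\end{lemma}

\begin{proof}
Since $B_{u-1}=0$, the identity $P_u(2)-P_u(0)=1$ reads
\[
  1=\sum_{i=0}^u\binom ui\frac{2^{i+1}}{i+1}B_{u-i}
  =2B_u+u\sum_{i=2}^u\binom{u-1}{i-1}\frac{2^{i+1}}{i(i+1)}B_{u-i}.
\]
We have $v_2(i(i+1))\le i-1$ for $i\ge2$, so every term of the last sum lies in $2\Z_{(2)}$.
\end{proof}

\begin{proposition}\label{Xr}
For every $r\ge6$ with $r\equiv2\pmod4$ there is a class $X_r\in\cC(r+2,r)$ such that $\kappa_r(X_r)\equiv z\pmod{z^2}$.
\end{proposition}

\begin{proof}
The constant term of $\kappa_r$ is zero for $r>0$. So we need $f$ and $c$ as in Lemma~\ref{ranktwo} with $f(1,-1)$ odd.

\smallskip

\emph{Case 1:} $r=6$. Take $c=\frac{79}{16}$ and
\[
  f(a,a')=a^6+(a')^6+63\bigl(a^5a'+a(a')^5\bigr)+15\Bigl(\frac{aa'(a-a')}2\Bigr)^2.
\]
This form is integer-valued, $f(a,a)=128a^6$ and $f(1,-1)=-109$. Furthermore,
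\[
  16h(a)=79a^7-8a^6+84a^5+a^3+4a.
\]
If $a=2v$, then the right hand side is congruent to $8(v^3+v)$ modulo~$16$. If $a$ is odd, then $a^4\equiv1\pmod{16}$, and the right hand side is congruent to $8(a-a^2)$. In both cases it is divisible by~$16$, which proves~(a). Condition~(b) is the identity $\frac1{24}-\frac1{1920}-\frac{79}{1920}=0$.

\smallskip

\emph{Case 2:} $r=2s$, where $s\ge5$ is odd. Let $u=s+1$, so that $\beta_s=\frac{B_u}u$ and $\beta_{r+1}=\frac{B_{2u}}{2u}$. Take
\[
  n=\frac{B_u}{B_{2u}}\cdot\frac{B_u-B_{2u}}u,\qquad c=\frac{\beta_s+n}2,
\]
\[
  f(a,a')=n\bigl(a^r+(a')^r\bigr)+(aa')^{s-3}\Bigl(\frac{aa'(a-a')}2\Bigr)^2.
\]
By Lemma~\ref{bern}, $n\in\Z_{(2)}$. The only coefficient of $f$ with odd indices is $f_{ss}=-\frac12$. The left hand side of~(b) is therefore
\[
  -\frac{\beta_s^2}2+(\beta_s+n)\beta_{r+1}=\frac{\beta_s(B_{2u}-B_u)+nB_{2u}}{2u}=0.
\]
For integers $a,a'$ we have $f(a,a')\in\Z_{(2)}$ and $f(a,a)=2na^r\in2\Z_{(2)}$. The number $f(1,-1)=2n+1$ is a unit in $\Z_{(2)}$. Next,
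\[
  h(a)=\frac{\beta_s}2\,a^s(a^u-1)+\frac n2\,a^r(a-1).
\]
The second summand lies in $\Z_{(2)}$. In the first, $v_2(\beta_s/2)=-v_2(u)-2$. If $a$ is odd, then $v_2(a^u-1)\ge v_2(u)+2$. If $a$ is even, then $v_2(a^s)\ge u-1\ge v_2(u)+2$, because $u\ge6$. Hence $h(a)\in\Z_{(2)}$.

Finally, multiply $f$ and $c$ by an odd integer which clears the odd primes from the denominators of all coefficients of $f$ and~$h$. Then (a) and (b) hold, and $f(1,-1)$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonzero}]
Let $j$ be odd and $1\le j\le\min(k/2,\,r/6)$. The number $r-6(j-1)$ is at least $6$ and is congruent to $2$ modulo~$4$. Put
\[
  x_j=X_6^{\,j-1}\cdot X_{r-6(j-1)}\cdot[\C P^2]^{k/2-j},
\]
where $[\C P^2]$ is regarded as an element of $\cC(2,0)$. By Lemma~\ref{mult}, $x_j\in\cC(d,r)$ and $\kappa_r(x_j)\equiv z^j\pmod{z^{j+1}}$. These $N$ polynomials are linearly independent, and they lie in the image of the homomorphism $\cO(d,r)\to(\Z/2)[z]$ induced by~$\kappa_r$.
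\end{proof}

\begin{example}\label{ex16}
Consider the class $X_6\in\MU_{16}$ from Case~1. By~\eqref{ell}, the monomial symmetric functions of the partitions $(8)$, $(7,1)$, $(6,2)$, $(5,3)$, $(4,4)$ take on it the values $24885$, $720$, $7560$, $180$, $-135$. Equivalently,
\[
  c_1^8=242955,\quad c_1^6c_2=46080,\quad c_1^4c_2^2=7470,\quad
  c_1^2c_2^3=-90,\quad c_2^4=-135,
\]
and all other Chern numbers of $X_6$ are zero. For $E=\gamma^1+2$ we get
\[
  \langle E\overline E,X_6\rangle_6=\tfrac1{360}\,c_2(c_1^2-4c_2)^3[X_6]=-109.
\]
By Proposition~\ref{even}, no manifold in this class has six complex vector fields.
\end{example}

\section{Vanishing of obstructions}\label{vansect}

\subsection{Odd primes}

\begin{theorem}\label{odd}
Let $p$ be an odd prime. If $r\le(p-1)(p^2-p-1)$, then the group $\cO(d,r)$ has no $p$-torsion.
\end{theorem}

We use two known results. The first is a consequence of Toda's calculation~\cite{toda59}. In the range $0<n<2(p-1)(p^2-p-1)$, the even stems with $p$-torsion have the form $n=2(ip+j)(p-1)-2(i-j)$ with $0<i-j<p-1$. Therefore,
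\begin{equation}\label{toda}
  \pi_{2l}^s\otimes\Z_{(p)}=0\quad\text{if $p-1$ divides $l$ and }0<l<(p-1)(p^2-p-1).
\end{equation}
The second is Sullivan's construction of unstable Adams operations~\cite{sull74}. For any $p$-adic unit~$\lambda$, the $p$-completions of the spaces $\BU(n)$ have self-equivalences $\psi$ which multiply $H^{2i}$ by $\lambda^i$ and commute up to homotopy with the inclusions $\BU(n-1)\to\BU(n)$. Since this inclusion is the sphere bundle of~$\xi_n$, the map $\psi$ is covered by a fibrewise equivalence of the $p$-completed spherical fibration of~$\xi_n$.

\begin{proof}[Proof of Theorem~\ref{odd}]
Let $k=d-r$, and let $Q$ be the cofibre of $T_k\to T_d$. By Proposition~\ref{destab}, $\cO(d,r)$ is isomorphic to the image of $\cC(d,r)\subset\pi_{2d}(T_d)$ in $\pi_{2d}(Q)$. This image lies in the torsion subgroup.

Complete all spaces and spectra at $p$, and let $\lambda$ be a primitive root modulo~$p$. The fibrewise equivalence over $\BU(d)$ covering $\psi$ induces an equivalence of the inverse stable spherical fibration, which we also restrict to $\BU(k)$. We obtain compatible self-maps of $T_d$ and $T_k$, and hence a self-map of~$Q$. We denote all of them by~$\psi$. By the Thom isomorphism, $\psi$ acts on $H_{2i}(T_d)$ as multiplication by $\epsilon\lambda^i$, where $\epsilon$ is a $p$-adic unit independent of~$i$. The same is true for the quotient $H_{2i}(Q)$. The Hurewicz map is injective on $\pi_{2d}(T_d)$, so the operator $\psi-\epsilon\lambda^d$ annihilates this group. It therefore annihilates the $p$-component of~$\cO(d,r)$.

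The homology of $Q$ is free and is concentrated in even degrees greater than~$2k$. By the Atiyah--Hirzebruch spectral sequence, $\Tors\pi_{2d}(Q)$ has a finite $\psi$-invariant filtration whose quotients are subquotients of the groups
\[
  H_{2i}(Q)\otimes\pi^s_{2d-2i},\qquad 0<d-i<r.
\]
If $p-1$ divides $d-i$, then this group is zero by~\eqref{toda}. Otherwise $\psi-\epsilon\lambda^d$ acts on it as multiplication by the unit $\epsilon(\lambda^i-\lambda^d)$. Thus $\psi-\epsilon\lambda^d$ is injective on $\Tors\pi_{2d}(Q)$, and the $p$-component of $\cO(d,r)$ is zero.
\end{proof}

\subsection{At most seven vector fields}

Let $s_i$ be the characteristic class given by the sum of the $i$th powers of the Chern roots. Then
\begin{equation}\label{ch6}
  \ch_6(\gamma^1\overline{\gamma^1})=\sum_{i=1}^5(-1)^i\frac{s_is_{6-i}}{i!\,(6-i)!}
  =\frac{15s_2s_4-6s_1s_5-10s_3^2}{360}.
\end{equation}

\begin{theorem}\label{seven}
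Let $1\le r\le7$ and $d\ge r$.
\begin{itemize}
\item[(a)] If $r=6$ and $d\ge8$ is even, then $\cO(d,6)\cong\Z/2$. A class $x\in\cC(d,6)$ contains a manifold with six complex vector fields if and only if
\begin{equation}\label{cong}
  c_{d-6}\,(15s_2s_4-6s_1s_5-10s_3^2)[x]\equiv0\pmod{16}.
\end{equation}
\item[(b)] In all other cases, every class in $\cC(d,r)$ contains a manifold with $r$ complex vector fields.
\end{itemize}
\end{theorem}

By Theorem~\ref{odd}, $\cO(d,r)$ is a $2$-group for $r\le10$. So from now on all homotopy groups, including $A^m_j$, $I^m_j$ and $J^m_j$, are localised at~$2$. Lemma~\ref{inJ} then gives
\begin{equation}\label{chains}
  \Tors\pi_j^s=J^0_j\subset J^2_j\subset J^4_j\subset\cdots,\qquad
  J^1_j\subset J^3_j\subset J^5_j\subset\cdots.
\end{equation}
We need the following calculations.
\begin{itemize}
\item[--] We have $\nu^3\ne0$ and $2\nu^2=0$. The group $\pi^s_{10}\cong\Z/2$ is generated by $\eta\mu$ with $\mu\in\pi_9^s$, and $\eta^2\mu\ne0$ (Toda~\cite{toda62}).
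\item[--] For even $j\le12$ the group $\pi_j^s(\C P^\infty)$ is torsion-free, except that $\pi_8^s(\C P^\infty)$ has torsion subgroup $\Z/2$ (Liulevicius~\cite{liul63}, Mosher~\cite{mosh68}).
\end{itemize}
The next two lemmata prepare for an induction on~$r$.

\begin{lemma}\label{torsion}
There is an element $y\in A^2_9$ with the following property. For $m\ge2$ and even $j\le12$, the group $\Tors A^m_j$ is generated by $\Tors\pi_j^s$, together with $\nu^2b$ if $j=8$, and together with $\eta y$ if $j=10$.
\end{lemma}

\begin{proof}
By~\eqref{snaith}, we need to find the torsion in $\pi_j^s(\MU(i))$ for $1\le i\le m$. We have $\MU(1)\simeq\C P^\infty$. The element $\nu^2b\in\pi_8^s(\C P^\infty)$ is nonzero, since $\rho_1(\nu^2b)=\nu^3$ by Lemma~\ref{rho}. So it generates the torsion for $i=1$.

Let $i\ge2$, and let $Q_i$ be the cofibre of $\Sigma^{-2i}\MU(i)\to\MU$. Its cells have even dimensions, starting from $2i+2$. In particular, its odd homotopy groups are finite. As $\MU_*$ is torsion-free and vanishes in odd degrees, the connecting homomorphism gives an isomorphism
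\[
  \pi_{j-2i+1}(Q_i)\cong\Tors\pi_j^s(\MU(i))\quad\text{for even }j.
\]
The left hand side is zero for $j\le4i$. This leaves $i=2$ and $j=10,12$, that is, the groups $\pi_7(Q_2)$ and $\pi_9(Q_2)$.

Denote the normal Chern classes by~$\bar c_i$. Then $H^*(Q_2)=(\bar c_3,\bar c_4,\ldots)\,U\subset H^*(\MU)$. It has basis $\bar c_3U$ in degree~$6$, and $\bar c_1\bar c_3U$, $\bar c_4U$ in degree~$8$. The Wu formula and the identity $\Sq^{2i}U=\bar c_iU$ give
\begin{gather*}
  \Sq^2(\bar c_3U)=0,\qquad
  \Sq^4(\bar c_3U)=(\bar c_1^2\bar c_3+\bar c_1\bar c_4+\bar c_5)\,U,\\
  \Sq^2(\bar c_1\bar c_3U)=\bar c_1^2\bar c_3U,\qquad
  \Sq^2(\bar c_4U)=\bar c_5U.
\end{gather*}
By the first identity, the $8$-skeleton of $Q_2$ is $S^6\vee S^8\vee S^8$. Hence $\pi_7(Q_2)$ is generated by $\eta\iota$, where $\iota$ is the inclusion of~$S^6$. We take for $y$ any lift to $A^2_9$ of the image of $\iota$ in $\pi_9^s(\MU(2))$ under the connecting homomorphism.

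The group $\pi_9(Q_2)$ is the quotient of $\pi_9^s(S^6\vee S^8\vee S^8)\cong\Z/8\oplus\Z/2\oplus\Z/2$ by the attaching maps of the $10$-cells. Modulo~$2$, the three components of these maps are recorded by the three nonzero squares above. The squares are linearly independent, so the attaching maps generate the whole group. Thus $\pi_9(Q_2)=0$.
\end{proof}

\begin{lemma}\label{IJ}
If $m\ge2$, $j\le12$ is even and $j\ne10$, then $I^m_j=J^m_j$.
\end{lemma}

\begin{proof}
Let $w\in I^m_j$. By Lemma~\ref{torsion}, $w=\alpha+n\nu^2b$, where $\alpha\in\Tors\pi_j^s$, $n\in\{0,1\}$, and $n=0$ unless $j=8$. Since $w$ lies in the image of~$e$, Lemma~\ref{rho} gives
\[
  0=\rho_m(w)=m\eta\alpha+n\nu^3.
\]
If $m$ is even, then $n=0$, and $w\in J^0_j\subset J^m_j$ by~\eqref{chains}.

If $m$ is odd, we regard $w$ as an element of $A^1_j$ and obtain $\rho_1(w)=\eta\alpha+n\nu^3=0$. But $\rho_1=\delta$, because $T_0$ is the sphere spectrum. Hence $w=e(x)$ for some $x\in\pi_{j+2}(T_1)$. The kernel of $e$ on this group is a quotient of the finite group $\pi^s_{j+2}$, so $x$ has finite order. Therefore $w\in J^1_j\subset J^m_j$.
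\end{proof}

\begin{proof}[Proof of Theorem~\ref{seven}]
As $\cC(d,d)=0$, we may assume that $d>r$, so that $m=d-r+1\ge2$. Starting from $\cO(d,0)=0$, Proposition~\ref{step} and Lemma~\ref{IJ} show by induction that $\cO(d,r)=0$ for $r\le5$. It follows that
\[
  \cO(d,6)\cong I^m_{10}/J^m_{10},\qquad m=d-5.
\]
By Lemma~\ref{torsion}, the group $\Tors A^m_{10}$ is generated by $\eta\mu$ and $\eta y$, so it has order at most~$4$.

\smallskip

\emph{Case 1:} $r=6$ and $d\ge8$ is even. Then $m$ is odd and $\rho_m(\eta\mu)=\eta^2\mu\ne0$. Hence $\eta\mu\notin I^m_{10}$, and $I^m_{10}$ has order at most~$2$. On the other hand, the coefficient of $z$ in $\kappa_6$ is a homomorphism $\cO(d,6)\to\Z/2$ which is nonzero on $X_6\cdot[\C P^2]^{(d-8)/2}$. It is therefore an isomorphism, and $J^m_{10}=0$. By~\eqref{ch6}, the Chern number in~\eqref{cong} is $360$ times the integer $\langle\gamma^1\overline{\gamma^1},x\rangle_6$. So it is divisible by $16$ exactly when this integer is even. This proves~(a).

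\smallskip

\emph{Case 2:} $r=6$ and $d$ is odd. Then $m$ is even. Case~1 with $d=8$ shows that $J^3_{10}=0$, so $D_4(y)=0$ by Lemma~\ref{inJ}. Lemmata~\ref{shift} and~\ref{inJ} now give
\[
  \eta y=D_4(y)-D_3(y)=-D_3(y)\in J^2_{10}.
\]
Also, $\eta\mu\in J^0_{10}$. By~\eqref{chains}, $J^m_{10}$ is the whole group $\Tors A^m_{10}$, and so $\cO(d,6)=0$.

\smallskip

\emph{Case 3:} $r=7$. The Chern number in~\eqref{cong} has a factor $c_{d-6}$, so it vanishes on $\cC(d,7)$. By the first two cases, $\cC(d,7)\subset\cV(d,6)$. Proposition~\ref{step} and Lemma~\ref{IJ} with $j=12$ give $\cO(d,7)=0$.
\end{proof}

\begin{remark}
Theorem~\ref{seven} covers all $r$ when $d\le7$. Thus $16$ is the lowest dimension in which a torsion obstruction occurs. The class of Example~\ref{ex16} contains a manifold with five complex vector fields, and twice this class contains a manifold with six.
\end{remark}

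\end{document}
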